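\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\re}{Re}
\newcommand{\hF}{\frac{1}{2}\mathfrak{F}_A}

\begin{document}

\title[Compact projections and peak projections]{Compact projections and peak projections in operator algebras: An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher and Neal showed that the compact projections of an approximately unital operator algebra are the decreasing limits of peak projections, that no limit is needed if the algebra is separable, and that a peaking element $a$ can always be chosen with $\|1-2a\|\le 1$. We give a short self-contained proof of all three assertions. They follow from one infinite product, whose factors are supplied by the Hahn--Banach theorem.
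\end{abstract}

\maketitle

\section{Introduction and notation}

An operator algebra is a norm closed subalgebra $A$ of a $C^*$-algebra $B$. When $A$ is a uniform algebra, Glicksberg's theorem identifies the closed sets whose characteristic functions lie in $A^{\perp\perp}$ with the intersections of peak sets \cite[Section II.12]{Gam}. Hay \cite{Hay} introduced peak projections as the noncommutative substitute for peak sets. For unital operator algebras the analogue of Glicksberg's theorem was obtained by Blecher and Read \cite{BR1}, from \cite[Section 6]{BHN} and Read's theorem on approximate identities \cite{Read}. The approximately unital case is the main theorem of Blecher and Neal \cite[Theorem 3.4]{BN}. We reprove it below as Theorem \ref{main}.

The proof in \cite{BN} starts from the unital case, and hence from Read's theorem. It also uses Hay's work on open and peak projections, a lifting theorem from \cite{BR1}, and the Edwards--R\"uttimann theory of tripotents. Its last part requires a reduction to a separable subalgebra and an argument with minimal projections. Some of this background has since been shortened. Blecher \cite{B} found short proofs of the theorems of Read and Hay, and Blecher and Ozawa \cite[Section 5]{BO} found another proof of Read's theorem; both papers use $M$-ideals. Versions of the theorem are now known for algebras with no approximate identity (see \cite[Section 6]{BR2} and \cite[Section 4]{BR3}, which build on \cite{BN,BR1}), and for Jordan operator algebras \cite[Theorem 8.4]{BNJ}.

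The present proof uses none of these results, and does not pass through the unital or the separable case. In Section 2 we prove an interpolation lemma of Bishop type by means of an infinite product, and deduce a separation theorem for compact projections. In Section 3 the three parts of the main theorem are obtained by making three choices of the set to be separated. Apart from basic facts about the second dual of a $C^*$-algebra, we need only the theorems of Hahn--Banach and Goldstine. The lemmas are variants of known statements, and their sources are indicated as they occur. What we offer is the direct route through them.

We turn to notation; all definitions are those of \cite{BN}. The algebra $A$ is assumed to be \emph{approximately unital}, meaning that it has a contractive approximate identity. We identify $A^{**}$ with the weak* closure of $A$ in the von Neumann algebra $B^{**}$, where multiplication is separately weak* continuous. Then $A^{**}$ has an identity $e$, which is a projection. For a projection $q\in A^{**}$ put
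\[
D_q=\{d\in A: dq=qd=0\}=\{d\in A: d=(e-q)d(e-q)\},
\]
a closed subalgebra of $A$. The projection $q$ is \emph{closed} if $e-q$ is \emph{open}, that is, if $e-q$ lies in the weak* closure of $D_q$. It is \emph{compact} if in addition $qb=q$ for some $b\in\Ball(A)$.

An element $x\in\Ball(A)$ \emph{peaks at} a projection $q\in B^{**}$ if $xq=q$, and $\varphi(x^*x)<1$ for every quasistate (positive contractive functional) $\varphi$ of $B$ with $\varphi(q)=0$. Such a $q$ is called a \emph{peak projection} for $A$. We write $u(x)$ for the weak* limit of $x(x^*x)^n$, and set
\[
\tfrac12\mathfrak F_A=\{a\in A:\|1-2a\|\le1\}=\{a\in A: 2a^*a\le a+a^*\}.
\]
The second description shows that it does not matter which identity is adjoined here. Also, the quasistates of $B$ are exactly the restrictions of the quasistates of its unitization. So we may assume that $B$ has an identity $1$, which need not equal $e$.

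Let $B^{**}$ act on the Hilbert space $H$ of the universal representation of $B$. The quasistates are then the functionals $\langle\,\cdot\,\xi,\xi\rangle$ with $\|\xi\|\le1$. Thus $x$ peaks at $q$ iff
\begin{equation}\label{peak}
xq=q,\quad\text{and}\quad \|x\xi\|<\|\xi\|\ \text{ for all nonzero }\xi\in\ker q .
\end{equation}
We regard a downward directed set of projections as a decreasing net; it converges weak* to its infimum.

For $x\in\Ball(B)$ let $P(x)$ be the projection onto $\{\xi\in H:x\xi=\xi\}$. The following facts are classical, the last being von Neumann's mean ergodic theorem.

\begin{proposition}\label{fix}
Let $x,y\in\Ball(B)$, and let $q\in B^{**}$ be a projection.
\begin{enumerate}
\item[(1)] $xq=q$ iff $q\le P(x)$ iff $qx=q$.
\item[(2)] $P(\frac{x+y}{2})=P(x)\wedge P(y)$.
\item[(3)] $\frac1n\sum_{k=1}^n x^k\to P(x)$ weak*. In particular, if $x\in A$ then $P(x)\in A^{**}$, and so $P(x)\le e$.
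\end{enumerate}
\end{proposition}

\begin{proof}
Since $\|\xi-x\xi\|^2\le 2\|\xi\|^2-2\re\langle x\xi,\xi\rangle$, we have $\re\langle x\xi,\xi\rangle\le\|\xi\|^2$, with equality iff $x\xi=\xi$. This gives (2). It also gives $P(x^*)=P(x)$, and hence (1). The means in (3) are contractions which fix $\ker(1-x)$. By telescoping they tend pointwise to $0$ on the closure of $(1-x)H$, which is $\ker(1-x^*)^\perp=\ker(1-x)^\perp$. So they converge to $P(x)$ strongly, and hence weak*.
\end{proof}

\section{Compact projections and interpolation}

\begin{lemma}\label{prod}
Let $q\in A^{**}$ be a closed projection, and put $p=e-q$. If $h\in B$ commutes with $p$ and $\|h(1-p)\|\le1$, then $\|hg\|\le1$ for some $g\in 1+D_q$.
\end{lemma}

\begin{proof}
We first note that for $k\in B$ and $t>0$,
\begin{equation}\label{hb}
\inf\{\|k(1-tx)\|: x\in\Ball(D_q)\}\ \le\ \|k(1-tp)\| .
\end{equation}
Indeed, suppose that the infimum is $\delta>0$. The Hahn--Banach theorem gives $f\in B^*$ of norm one with $\re f\ge\delta$ on the convex set $\{k(1-tx):x\in\Ball(D_q)\}$. Since $p\in D_q^{\perp\perp}\cong D_q^{**}$, Goldstine's theorem shows that $p$ is in the weak* closure of $\Ball(D_q)$. Hence $\re f(k(1-tp))\ge\delta$, which proves \eqref{hb}.

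Put $g_0=1$. We choose $x_0,x_1,\ldots\in\Ball(D_q)$ successively, so that
\[
g_{n+1}=g_n(1-2^{-n}x_n)\quad\text{satisfies}\quad \|hg_{n+1}\|\le 1+2^{-(n+1)} .
\]
By \eqref{hb}, a suitable $x_n$ exists provided that $\|hg_n(1-2^{-n}p)\|\le1$. For $n=0$ this is our hypothesis. Let $n\ge1$. As $g_n\in1+D_q$, the element $hg_n$ commutes with $p$, and $hg_n(1-p)=h(1-p)$. Therefore
\[
\|hg_n(1-2^{-n}p)\|=\max\{\|h(1-p)\|,\ (1-2^{-n})\|hg_np\|\}\le1,
\]
because $(1-2^{-n})(1+2^{-n})\le1$. So the construction continues.

Finally, $\|g_{n+1}-g_n\|\le 2^{-n}\prod_{j\ge0}(1+2^{-j})$, and this product is finite. Thus $(g_n)$ converges in norm to some $g\in1+D_q$, and $\|hg\|\le1$.
\end{proof}

For function algebras, the next result places a peak set between a given set and the common zeros of countably many functions vanishing on it.

\begin{theorem}\label{sep}
Let $q\in A^{**}$ be a compact projection, and let $E$ be a countable subset of $D_q$. Then there exists $a\in\hF$ with $aq=q$, and with $dP(a)=0$ for all $d\in E$.
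\end{theorem}

\begin{proof}
After scaling we may suppose that $E=\{d_1,d_2,\ldots\}\subset\Ball(D_q)$. Choose $b\in\Ball(A)$ with $qb=q$; then $bq=q$ too, by Proposition \ref{fix}(1). Put
\[
p=e-q,\qquad c=\sum_n 2^{-n}d_n^*d_n,\qquad h=(1+c)(1-2b).
\]
We have $c=pcp$ and $b(1-p)=(1-p)b=q$. So $h$ commutes with $p$, and $h(1-p)=(1-e)-q$. The latter is a difference of orthogonal projections, and hence is a contraction.

Take $g\in1+D_q$ as in Lemma \ref{prod}, and define $a\in A$ by $1-2a=(1-2b)g$. Since $gq=q$, we have $aq=q$. For $\xi\in H$ and $\eta=(1-2a)\xi$,
\[
\|\eta\|^2+2\langle c\eta,\eta\rangle\ \le\ \|(1+c)\eta\|^2\ =\ \|hg\xi\|^2\ \le\ \|\xi\|^2 .
\]
As $c\ge0$, this shows that $\|1-2a\|\le1$. If $a\xi=\xi$ then $\eta=-\xi$, and the same inequality forces $\langle c\xi,\xi\rangle=0$. That is, $d_n\xi=0$ for all $n$.
\end{proof}

{\bf Remark.} (1) \ Lemma \ref{prod} is a noncommutative form of Bishop's interpolation theorem \cite[Theorem II.12.5]{Gam}. Its closest predecessors are \cite[Corollary 2.2]{BR2} and \cite[Theorem 3.4]{B}, which rest on the proximinality of $M$-ideals. The inequality \eqref{hb} is a standard convexity fact (compare \cite[Lemma 1.1]{BO}). Removing an error by successive small corrections is also a familiar way to prove proximinality; see \cite[Proposition II.1.1]{HWW}, and compare \cite{DP}.

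(2) \ The weight $1+c$ plays the part of Bishop's control function, as do the weights in Blecher's proof of Read's theorem \cite[Section 2]{B}. The idea of seeking a contraction with opposite signs on $q$ and on $1-e$ comes from the proof of \cite[Theorem 3.4(3)]{BN}. Imposing the weight and the signs in a single interpolation is what allows us to bypass Read's theorem.

\section{Compact projections and peak projections}

The next two lemmas are known (see \cite[Section 5]{Hay}, \cite[Section 6]{BHN} and \cite[Section 3]{BN}). We prove them from Proposition \ref{fix}.

\begin{lemma}\label{pk}
If $x\in\Ball(A)$ peaks at $q$, then $q=P(x)$. Every $a\in\hF$ peaks at $P(a)$, and satisfies $u(a)=P(a)$.
\end{lemma}

\begin{proof}
If \eqref{peak} holds then $q\le P(x)$, and the range of $P(x)-q$ contains no nonzero vector. So $q=P(x)$.

For $a\in\hF$, the inequality $2a^*a\le a+a^*$ says that
\[
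\|a\xi\|^2+\|\xi-a\xi\|^2\le\|\xi\|^2,\qquad \xi\in H.
\]
Thus $\|a\xi\|=\|\xi\|$ iff $a\xi=\xi$. It follows that $a$ peaks at $P(a)$, and that $P(a^*a)=P(a)$. By the spectral theorem $(a^*a)^n\to P(a^*a)$ weak*, and so $u(a)=aP(a)=P(a)$.
\end{proof}

\begin{lemma}\label{inf}
The infimum $q$ of a nonempty set of peak projections for $A$ is a compact projection in $A^{**}$.
\end{lemma}

\begin{proof}
The set $K=\{x\in\Ball(A):xq=qx=q\}$ is convex and closed under products. By Proposition \ref{fix}, the projections $P(x)$ for $x\in K$ dominate $q$, are directed downward, and lie in the weak* closure of $K$. By Lemma \ref{pk} they include the given peak projections. So $K$ is nonempty, and these projections decrease to $q$. Hence $q$ lies in the weak* closure of $K$, and in particular in $A^{**}$.

If $x,y\in K$ and $z\in A$, then $(1-x)z(1-y)\in D_q$. Letting $x\to q$, then $y\to q$, and then $z\to e$, we find that $(1-q)e(1-q)=e-q$ is in the weak* closure of $D_q$. So $q$ is closed. It is compact since $K$ is nonempty.
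\end{proof}

We can now prove the theorem of Blecher and Neal.

\begin{theorem}\label{main}
Let $A$ be an approximately unital operator algebra, and let $q\in A^{**}$ be a projection.
\begin{enumerate}
\item[(1)] $q$ is compact iff it is the weak* limit of a decreasing net of peak projections for $A$, and iff it is the infimum of a nonempty set of peak projections for $A$.
\item[(2)] If $A$ is separable, then $q$ is compact iff it is a peak projection for $A$.
\item[(3)] $q$ is a peak projection for $A$ iff $q=u(a)$ for some $a\in\hF$.
\end{enumerate}
\end{theorem}

\begin{proof}
The `if' assertions are contained in Lemmas \ref{pk} and \ref{inf}, and the latter shows that peak projections are compact. So assume that $q$ is compact, and let
\[
S=\{a\in\tfrac12\mathfrak F_A: aq=q\}.
\]
This set is convex, and it is nonempty by Theorem \ref{sep}. For $a\in S$ the projection $P(a)=u(a)$ is a peak projection, and $q\le P(a)\le e$. Also, for any projection $r$,
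\begin{equation}\label{test}
q\le r\le e\ \text{ and }\ D_q\,r=\{0\}\qquad\Longrightarrow\qquad r=q .
\end{equation}
Indeed $e-q$ is in the weak* closure of $D_q$, so that $r-q=(e-q)r=0$.

(1) \ By Proposition \ref{fix}(2), the peak projections $P(a)$ for $a\in S$ form a decreasing net. Let $r$ be its infimum. For each $d\in D_q$, Theorem \ref{sep} with $E=\{d\}$ shows that $dr=0$. So $r=q$ by \eqref{test}.

(2) \ Apply Theorem \ref{sep} to a countable dense subset $E$ of $D_q$. This gives $a\in S$ with $D_qP(a)=\{0\}$. So $P(a)=q$ by \eqref{test}.

(3) \ Suppose that $x\in\Ball(A)$ peaks at $q$, and pick any $a_0\in S$. Then $x-a_0\in D_q$ by Proposition \ref{fix}(1). Theorem \ref{sep} with $E=\{x-a_0\}$ gives $a_1\in S$ with $(x-a_0)P(a_1)=0$. Let $a=\frac12(a_0+a_1)\in S$. Since $P(a)=P(a_0)\wedge P(a_1)$, we have
\[
xP(a)=a_0P(a)=P(a).
\]
Hence $q\le P(a)\le P(x)=q$, and so $q=u(a)$.
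\end{proof}

\end{document}
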